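# Cubic photon-number scaling of coupling-rate estimation in lossy cavity optomechanics with an impurity-doped Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the coupling rate of an impurity-doped cavity-condensate system can be estimated with a quantum Fisher information cubic in the photon number, at every photon loss rate and without postselection. An exact treatment of the master equation reveals that, without compensation, neither the impurity nor the cavity field supplies more than a bounded amount of information, whatever the input state. Modulating the dispersive shift at the mechanical frequency restores Heisenberg scaling for the impurity readout. Modulating a Kerr term instead gives cubic scaling for homodyne readout of the field. For an undamped condensate mode we derive a matching upper bound that covers all input states, photon-number-conserving controls and measurements. An adaptive scheme attains this bound, including its prefactor, without accurate prior knowledge of the coupling.

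## 1. Introduction

The single-photon coupling rate fixes the scale of every optomechanical measurement, so its calibration is a basic metrological task. Condensates in optical cavities are well suited to this problem because their density oscillations are cold and strongly coupled to light [1]. Tan, Yuan, Liao and Kuang proposed reading out the coupling with an impurity atom placed in the condensate [2]. They found a quantum Fisher information (QFI) proportional to $\bar n^2$ for $\bar n$ photons, provided that the loss rate stays below a critical value. For strong coherent light this value is about $0.2$ times the mechanical frequency. Their non-Hermitian description of loss, however, refers only to runs in which no photon escapes.

Optimal estimation of the optomechanical coupling was also studied in Refs. [3,4]. The best known scaling for coherent light is the $\bar n^3$ law of Schneiter *et al.* [4], which assumes a lossless cavity. Loss has been included in the linearized regime [5,6], where Ref. [6] finds an error proportional to $\bar n^{-1/2}$. Quadratic scaling with a qubit probe was discussed in Ref. [7], and lossy dispersive probes were recently compared in Ref. [8]. For a plain Kerr medium, cubic scaling is known to tolerate loss when the nonlinearity is small or the loss is a separate beam splitter [9,10], and upper bounds for beam-splitter loss were given in Ref. [11]. An optomechanical cavity is different. Its nonlinearity is retarded, and photons leak out while it acts.

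In this paper, we solve the estimation problem with all loss events retained. The random escape times of the photons put a ceiling on the QFI of the readouts of Refs. [2,4]. We remove this ceiling with a modulated reference coupling, and obtain $\bar n^2$ scaling from the impurity and $\bar n^3$ scaling from the field at every loss rate. We then determine the optimal asymptotic error exactly. The compensation builds on earlier ideas: cancelling radiation-pressure noise with a Kerr medium [12], undoing the optomechanical Kerr phase before detection [13], and nulling a dispersive shift to make jumps harmless [14]. What we add is a waveform that cancels the loss-induced dephasing exactly at any coupling strength, together with a proof of its optimality.

Section 2 specifies the model and Sec. 3 solves its dynamics. Section 4 evaluates the QFI with and without compensation. Section 5 gives the ultimate precision and a scheme that reaches it, and Sec. 6 concludes. The longer derivations are in the appendices.

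## 2. Model and Hamiltonian

The system consists of a cavity mode $a$, a Bogoliubov mode $b$ of the condensate, and an impurity with levels $|e\rangle$ and $|g\rangle$. We set $\hbar=1$ and measure all rates in units of the mechanical frequency $\omega_m$. With $\hat n=a^\dagger a$, $x=b+b^\dagger$ and $P=|g\rangle\langle g|$, the Hamiltonian in the frame of the cavity is

$$
H=b^\dagger b+\Lambda x+H_0(t),\qquad \Lambda=\chi\hat n+g_{ab}P, \tag{1}
$$

$$
H_0(t)=[\Omega_A+G(t)\hat n]\,|e\rangle\langle e|+K(t)\hat n^2 . \tag{2}
$$

Here $\chi>0$ is the optomechanical coupling and $g_{ab}>0$ is the impurity-condensate coupling. Constant $G$ and $K=0$ give the model derived in Ref. [2]. We treat the dispersive shift $G(t)$ and the Kerr coefficient $K(t)$ as calibrated controls. Photon-number-dependent terms of this kind can be engineered with a driven two-level system [15].

As in Ref. [2], the target is $O=\chi g_{ab}$, and the other parameters, including $g_{ab}$, are known. It is often convenient to use $\theta=\chi^2$ instead. The two Fisher informations are related by $F(O)=4(\chi/g_{ab})^2F(\theta)$.

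Dissipation is described by

$$
\dot\rho=-i[H,\rho]+2\kappa\mathcal D[a]\rho+2\gamma\mathcal D[|g\rangle\langle e|]\rho
+2\gamma_m(n_B+1)\mathcal D[b]\rho+2\gamma_m n_B\mathcal D[b^\dagger]\rho, \tag{3}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The rates $\kappa$ and $\gamma$ are those of Ref. [2], and $\gamma_m$ is an additional mechanical damping rate. The Bogoliubov mode starts in a thermal state with occupation $n_B$, uncorrelated with the rest. The light is prepared at $t=0$ and the readout takes place at $t=T$.

Each photon survives with probability $\eta=e^{-2\kappa T}$. Dropping the jump terms and renormalizing, as in Ref. [2], selects the runs without loss. For a coherent input these occur with probability $e^{-(1-\eta)\bar n}$. No such selection is made below.

## 3. Dynamics of the impurity atom and the cavity field

Exact solutions of the optomechanical master equation are available for mechanical damping [16] and for optical loss [17]. We need a form that exposes the role of the controls. Define

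$$
f(t)=\int_0^{T-t}e^{-(\gamma_m-i)s}ds,\qquad c(t)=\mathrm{Im}f(t)\ge0,
$$

$$
\Gamma=(2n_B+1)\Big[|f(0)|^2+2\gamma_m\int_0^T|f(t)|^2dt\Big]. \tag{4}
$$

Appendix A shows that the reduced state of the cavity and the impurity at time $T$ is given exactly by two steps. First, evolve with the cavity and impurity dissipators of Eq. (3) and the Hamiltonian

$$
H_{\rm eff}(t)=H_0(t)-c(t)\Lambda^2 . \tag{5}
$$

Second, multiply each matrix element by $e^{-\mu^2\Gamma/2}$, where $\mu$ is the difference between the two eigenvalues of $\Lambda$ that it connects.

When $\gamma_m=0$ and $T$ is a multiple of $2\pi$, we have $c(t)=1-\cos t$ and $\Gamma=0$ at any temperature. We call this the *closed-orbit case*. It includes the working point $T=2\pi$ of Ref. [2].

Let $S$ be the smaller of $T$ and an exponential lifetime of rate $2\kappa$. A photon accumulates the random weight $X=\int_0^S c(t)dt$. Writing $\mathbb E$ for averages over lifetimes, we set

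$$
\varphi(y)=\mathbb E\,e^{iyX},\qquad J=\mathbb E X>0,\qquad J_2=\mathbb E X^2,\qquad X_T=\int_0^Tc(t)dt .
$$

In the closed-orbit case $X_T=T$, and

$$
J=\int_0^T(1-\cos t)e^{-2\kappa t}dt=\frac{1-\eta}{2\kappa(1+4\kappa^2)} . \tag{6}
$$

For $n$ photons we write $\Theta=X_1+\dots+X_n$, with independent terms. Angular brackets denote averages in the input state unless they carry the subscript $T$.

Suppose first that the impurity starts in $(|e\rangle+|g\rangle)/\sqrt2$. Its coherence involves only elements that are diagonal in the photon number. These obey the rate equations for independently decaying photons, with the transition frequency $\Omega_A+g_{ab}^2c+(G+2Oc)n$. Hence

$$
2\rho_{eg}(T)=Ve^{-i\phi_0}\langle z^{\hat n}\rangle,\qquad
z=\mathbb E\exp\Big\{-i\int_0^S[G(t)+2Oc(t)]dt\Big\}. \tag{7}
$$

The visibility $V=e^{-\gamma T-g_{ab}^2\Gamma/2}$, the phase $\phi_0=\Omega_AT+g_{ab}^2X_T$ and the populations are independent of $O$.

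Suppose next that the impurity stays in $|g\rangle$, and choose

$$
K(t)=\theta_0\,c(t), \tag{8}
$$

where $\theta_0$ is a guess for $\theta$. Put $\delta=\theta-\theta_0$ and $O_0=g_{ab}\sqrt{\theta_0}$. Up to a scalar, $H_{\rm eff}=-c(t)(\delta\,\hat n^2+2O\hat n)$. After the known rotation by $2O_0X_T$ is removed, the field moments are (Appendix A)

$$
\langle a^k\rangle_T=\eta^{k/2}e^{-k^2\theta\Gamma/2}e^{i\psi_k}\big\langle\varphi(2k\delta)^{\hat n}a^k\big\rangle,\qquad
\langle\hat n\rangle_T=\eta\bar n, \tag{9}
$$

with $\psi_k=X_T[k^2\delta+2k(O-O_0)]$. At $\delta=0$ the nonlinearity in Eq. (5) vanishes at every instant, so it no longer matters when a photon escapes. A constant $K$ would cancel only its time average.

## 4. Quantum Fisher information for coherent and squeezed state inputs

The QFI bounds the variance of an unbiased estimator from below by $1/F$. It is convex and cannot increase under a parameter-independent channel. For any observable $Y$ it is at least $(\partial\langle Y\rangle)^2/\mathrm{Var}\,Y$ [18].

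*Uncompensated case* — Let $G$ be constant, $K=0$ and $\kappa>0$. The phase in Eq. (7) is then a continuous, nonconstant function of $S$, so $|z|<1$. Impurity decay and the factor involving $\Gamma$ act as $O$-independent channels, so we may set $V=1$ in an upper bound. With $\mathcal C=\langle z^{\hat n}\rangle$, the QFI of the impurity is

$$
F(O)=|\partial_O\mathcal C|^2+\frac{[\mathrm{Re}(\mathcal C^*\partial_O\mathcal C)]^2}{1-|\mathcal C|^2}\le\frac{|\partial_O\mathcal C|^2}{1-|\mathcal C|^2}.
$$

Since $|\partial_Oz|\le2J$, we have $|\partial_O\mathcal C|\le2J\langle\hat n|z|^{\hat n-1}\rangle$. The inequality $1-|z|^n\ge(1-|z|)\,n|z|^{n-1}$ gives $1-|\mathcal C|^2\ge(1-|z|)\langle\hat n|z|^{\hat n-1}\rangle$. Therefore

$$
F(O)\le\frac{4J^2\langle\hat n|z|^{\hat n-1}\rangle}{1-|z|}\le\frac{4J^2}{(1-|z|)^2}. \tag{10}
$$

This ceiling holds for every input state. For coherent light the average equals $\bar ne^{-(1-|z|)\bar n}$, so the QFI eventually decays exponentially.

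Measuring the field does not avoid the problem. For the closed-orbit case with the impurity in $|g\rangle$, Appendix B proves that the QFI of the field obeys

$$
F(\theta)\le C\langle\hat n^4\lambda^{\hat n}\rangle,\qquad 0<\lambda<1, \tag{11}
$$

where $C$ and $\lambda$ do not depend on the input. The right-hand side is again uniformly bounded. At fixed nonzero loss, neither uncompensated readout retains its lossless scaling as $\bar n\to\infty$.

*Dispersive compensation case* — We keep $K=0$ and the impurity readout, and set

$$
G(t)=-2O_0c(t). \tag{12}
$$

With $\epsilon=O-O_0$, Eq. (7) becomes $2\rho_{eg}=Ve^{-i\phi_0}\,\mathbb E\,e^{-2i\epsilon\Theta}$, where the average now includes the initial photon number. We remove $\phi_0$ by a known rotation. At $\epsilon=0$, the observable $\sigma_y$ has unit variance and a slope of magnitude $2VJ\bar n$. Thus

$$
F(O)\ge4V^2J^2\bar n^2 \tag{13}
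$$

for every input state and all values of $\kappa$, $\gamma$, $\gamma_m$ and $n_B$.

When $V=1$, a $\sigma_x$ measurement gives the outcome $-1$ with probability $\mathbb E\sin^2(\epsilon\Theta)$. As $\epsilon\to0$, its Fisher information tends to

$$
F^*(O)=4\,\mathbb E\Theta^2=4J^2\langle\hat n(\hat n-1)\rangle+4J_2\bar n . \tag{14}
$$

No other waveform $G(t)$ does better. For any $G(t)$, the impurity state is an $O$-independent mixture of pure states with QFI $4\Theta^2$, so convexity bounds $F$ by Eq. (14). For $\kappa\to0$ and $T=2\pi$, Eq. (14) reproduces the values $16\pi^2\bar n(\bar n+1)$ and $48\pi^2\bar n(\bar n+2/3)$ found in Ref. [2] for coherent and squeezed vacuum states. With compensation and $V=1$, the threefold advantage of squeezed vacuum at large $\bar n$ persists at every loss rate.

*Kerr compensation case* — We now use Eq. (8) and measure $Y=i(a^\dagger-a)$ by homodyne detection. The input is a displaced squeezed state with real amplitude $\alpha>0$ and $\mathrm{Var}\,Y=e^{-2r}$, where $r\ge0$. Its moments are

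$$
\bar n=\alpha^2+\sinh^2r,\qquad \langle a^2\rangle=\alpha^2+\sinh r\cosh r,
$$

$$
\langle\hat na\rangle=\alpha^3+\alpha(2\sinh^2r+\sinh r\cosh r)\ge\alpha\bar n .
$$

At $\delta=0$, Eq. (9) gives

$$
\partial_\theta\langle Y\rangle_T=2\sqrt\eta\,e^{-\theta\Gamma/2}\big[2J\langle\hat na\rangle+X_T(1+g_{ab}/\chi)\alpha\big],
$$

$$
\mathrm{Var}_TY=v_r+2\eta(1-e^{-2\theta\Gamma})\langle a^2\rangle,\qquad v_r=1-\eta+\eta e^{-2r}.
$$

It follows that

$$
F(\theta)\ge\frac{16\eta J^2\alpha^2\bar n^2e^{-\theta\Gamma}}{v_r+2\eta(1-e^{-2\theta\Gamma})\langle a^2\rangle}. \tag{15}
$$

In the closed-orbit case, a coherent state therefore gives $F(\theta)\ge16\eta J^2\bar n^3$ for every $\kappa$ and every temperature. At $\kappa=0$ this agrees with the leading term of Ref. [4]. The criterion $F(O)\ge\bar n^2$ of Ref. [2] is met at any loss rate once $\bar n$ is large enough, so there is no critical loss rate.

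If $\Gamma>0$, the cubic law holds while $\eta\bar n\theta\Gamma\ll v_r$. For larger $\bar n$, the right-hand side of Eq. (15) approaches the Heisenberg scaling $4J^2\bar n^2/\sinh(\theta\Gamma)$. Table 1 collects the results.

**Table 1.** Information on $O$ in the closed-orbit case with $\kappa>0$ and $\gamma=0$. The last row lists the leading terms reached by homodyne detection.

| Readout | Compensation | Coherent input | Squeezed input |
|---|---|---|---|
| impurity | none | decays exponentially | bounded |
| field | none | decays exponentially | bounded |
| impurity | Eq. (12) | $4J^2\bar n^2+4J_2\bar n$ | $12J^2\bar n^2+4(J^2+J_2)\bar n$ (vacuum) |
| field | Eq. (8) | $64(\chi/g_{ab})^2\eta J^2\bar n^3$ | $64(\chi/g_{ab})^2\eta J^2\bar n^3/v_r$ (displaced) |

## 5. Supersensitive coupling-rate estimation

Two questions remain. A different probe or control might outperform Eq. (15), and the compensation presupposes a good guess for the unknown coupling. We settle both in the closed-orbit case, with $\kappa>0$ and $\gamma=0$.

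We call a run *admissible* if it uses the following ingredients:

- any initial state of the cavity, the impurity and arbitrary ancillas;
- any $\theta$-independent control Hamiltonian on these systems that commutes with $\hat n$;
- any joint measurement at time $T$, which may include the Bogoliubov mode.

The escaped photons are not available. Appendix C shows that every admissible run satisfies

$$
\sqrt{F(\theta)}\le\sqrt{A\langle\hat n^3\rangle}+C\sqrt{\langle\hat n^2\rangle},\qquad
A=\frac{16\eta J^2}{1-\eta}=\frac{4\eta(1-\eta)}{\kappa^2(1+4\kappa^2)^2}. \tag{16}
$$

The constant $C$ is independent of the input and the controls, and is bounded for $\theta$ in any fixed interval $[\theta_-,\theta_+]$ with $\theta_->0$. Since $v_r\to1-\eta$ for strong squeezing, Eq. (15) reaches the leading term of this bound. Coherent light reaches the fraction $1-\eta$ of it.

To turn this into a statement about actual errors, suppose we know only that $\theta\in[\theta_-,\theta_+]$. A strategy is a finite sequence of freshly prepared admissible runs, each chosen according to the earlier outcomes. Its photon budget is constrained by

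$$
\sum_j\langle\hat n_j^3\rangle^{1/3}\le N .
$$

The third moment excludes inputs whose QFI comes from rare, very large photon numbers. For the scheme below, $N$ is asymptotically the total mean photon number.

Let $\mathcal E(N)$ be the infimum, over strategies and estimators, of the worst-case mean squared error of $\theta$ on the interval. Our main result is

$$
\boxed{\;\lim_{N\to\infty}N^3\,\mathcal E(N)=\frac1A=\frac{\kappa^2(1+4\kappa^2)^2}{4\eta(1-\eta)}\;} \tag{17}
$$

for every $\kappa>0$, every temperature and every such interval. The corresponding error of the coupling rate is $\delta O\simeq(g_{ab}/2\chi)A^{-1/2}N^{-3/2}$.

We first show that no strategy does better. Put $\nu_j=\langle\hat n_j^3\rangle^{1/3}\le N$. Equation (16) gives $F_j\le\nu_j^2(\sqrt{AN}+C)^2$. The conditional Fisher informations of successive runs add, and $\sum_j\nu_j^2\le N^2$. The total Fisher information is thus at most $N^2(\sqrt{AN}+C)^2$.

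The van Trees inequality [19] bounds the prior-averaged mean squared error of any estimator from below by $(\bar F+I_0)^{-1}$. Here $\bar F$ is the averaged Fisher information, and $I_0$ is the information of a smooth prior that vanishes at the endpoints. Fixing such a prior gives $\liminf N^3\mathcal E(N)\ge1/A$.

To attain the limit we use the standard idea of refining a preliminary estimate [20]. For a Kerr-compensated run, define

$$
\hat\delta=\frac{Y}{4J\sqrt\eta\,\alpha\bar n}.
$$

For fixed $r$, large $\bar n$, $\theta_0\in[\theta_-,\theta_+]$ and $\bar n|\delta|\le1$, Appendix D gives the uniform estimate

$$
\mathrm{MSE}(\hat\delta)=\frac{v_r+\mathcal O(\bar n|\delta|)}{16\eta J^2\alpha^2\bar n^2}+\mathcal O\big(\bar n^4\delta^6+\delta^2/\bar n^2\big). \tag{18}
$$

Let $n_f$ be the mean photon number of the final run. The scheme has three steps. Every estimate is projected onto $[\theta_-,\theta_+]$, which cannot increase its error.

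*(i) Coarse search.* Fix a small constant $\Delta_0$, specified in step (ii). For a coherent state with $\bar n=1$, Eq. (9) gives

$$
|\langle a\rangle_T|=\sqrt\eta\,\exp[\mathrm{Re}\,\varphi(2\delta)-1].
$$

Because $\kappa>0$, the distribution of $X$ has a continuous part, so this function attains its maximum only at $\delta=0$. By compactness it lies below the maximum by a fixed gap when $\Delta_0\le|\delta|\le\theta_+-\theta_-$.

Choose a finite grid of values $\theta_0$ so fine that, for every $\theta$, some grid point comes within half this gap of the maximum. At each grid point, estimate $|\langle a\rangle_T|$ to within a fifth of the gap from the two quadratures, whose variances are bounded. Medians of sample means achieve this with $\mathcal O(\ln n_f)$ runs and failure probability $\mathcal O(n_f^{-4})$. The grid point with the largest estimate then has $|\delta|\le\Delta_0$.

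*(ii) Refinement.* Suppose that $|\delta|\le\Delta\le\Delta_0$, and use a coherent state with $\bar n=\Delta^{-3/4}$. Equation (18) gives $\mathrm{MSE}=\mathcal O(\Delta^{9/4})$. We choose $\Delta_0$ so small that this is at most $\Delta^2/16$. By Chebyshev's inequality, the error exceeds $\Delta/2$ with probability at most $1/4$. By Hoeffding's inequality, the median of $R=\lceil32\ln n_f\rceil$ runs does so with probability at most $e^{-R/8}\le n_f^{-4}$.

Add this median to $\theta_0$, halve $\Delta$, and repeat until $\Delta\le n_f^{-5/4}$. This takes $\mathcal O(\ln n_f)$ stages. The photon numbers grow geometrically, so the budget used is $\mathcal O(n_f^{15/16}\ln n_f)$.

*(iii) Final run.* Use a displaced squeezed state with $n_f$ photons and report $\theta_0+\hat\delta$. If $|\delta|\le n_f^{-5/4}$, Eq. (18) becomes

$$
\mathrm{MSE}=\frac{v_r}{16\eta J^2n_f^3}\,\big[1+\mathcal O(n_f^{-1/4})\big]. \tag{19}
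$$

Failures in the first two steps add only $\mathcal O(n_f^{-4}\ln n_f)$, since the error is bounded by the length of the interval. The total budget is $N=n_f[1+o(1)]$. Hence $\limsup N^3\mathcal E(N)\le v_r/(16\eta J^2)$ for every $r$. Letting $r\to\infty$ proves Eq. (17).

## 6. Conclusion

We have analyzed coupling-rate estimation in an impurity-doped cavity condensate with every photon-loss event taken into account. Without compensation, the information in the impurity and the information in the field are each bounded for all inputs. A modulated dispersive shift gives the impurity a QFI of order $\bar n^2$ in the presence of all the dissipation channels considered. A modulated Kerr term gives order $\bar n^3$ at every photon loss rate. For an undamped condensate mode, the resulting $N^{-3/2}$ error is attainable over an arbitrary prior interval and is optimal, with the constant in Eq. (17).

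These results have definite limits. Both schemes compare the coupling with a reference waveform, which must be calibrated to the desired accuracy. The cubic prefactor is proportional to $\eta$ and is small in a bad cavity, and mechanical damping eventually reduces our scheme to quadratic scaling. The single-mode description of a condensate of $N_a$ atoms requires $(\chi\bar n)^2\ll N_a$. Finally, Eq. (16) does not cover driving or error correction of the cavity during a run [21], or detection of the escaped light. The optimal precision with those resources remains open.

## Appendix A: Derivation of the effective Hamiltonian and the field moments

Let $\mathcal L_0(t)$ be the generator containing $H_0(t)$ and the cavity and impurity dissipators. The jump operators shift $\Lambda$ by constants, and $H_0$ commutes with $\Lambda$. The master equation therefore preserves each sector defined by $[\Lambda,\rho]=\mu\rho$, and we work in one such sector.

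Let $p=i(b^\dagger-b)$, so that $[x,p]=2i$. Define $W=e^{i(\zeta_1x+\zeta_2p)}$ and the operator $\Xi=\mathrm{Tr}_b(W\rho)$. Using

$$
Wx=(-i\partial_{\zeta_1}+\zeta_2)W,\qquad xW=(-i\partial_{\zeta_1}-\zeta_2)W,
$$

Eq. (3) becomes

$$
\begin{aligned}
\partial_t\Xi={}&\mathcal L_0\Xi-i\zeta_2\{\Lambda,\Xi\}-\gamma_m(2n_B+1)|\zeta|^2\,\Xi\\
&-(\zeta_2+\gamma_m\zeta_1+\mu)\,\partial_{\zeta_1}\Xi+(\zeta_1-\gamma_m\zeta_2)\,\partial_{\zeta_2}\Xi,
\end{aligned}
$$

where $\zeta=\zeta_1+i\zeta_2$. The characteristics satisfy $\dot\zeta=(\gamma_m-i)\zeta+\mu$. The reduced state is $\Xi$ at $\zeta=0$, so we need the characteristic with $\zeta(T)=0$, which is $\zeta(t)=-\mu f(t)$. Since $\mu\{\Lambda,\Xi\}=[\Lambda^2,\Xi]$, along this curve

$$
\frac{d\Xi}{dt}=\mathcal L_0\Xi+ic(t)[\Lambda^2,\Xi]-\gamma_m(2n_B+1)\mu^2|f(t)|^2\,\Xi .
$$

The thermal initial state contributes the factor $\exp[-(2n_B+1)\mu^2|f(0)|^2/2]$. The scalar factors combine into $e^{-\mu^2\Gamma/2}$, and the remaining terms generate the evolution under Eq. (5).

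For Eq. (9), note that the term linear in $\hat n$ only rotates the field. Under $-\delta c(t)\hat n^2$ and photon loss, the adjoint generator acts as

$$
y^{\hat n}a^k\mapsto\big[i\delta c\,(2k\hat n+k^2)+2\kappa(y^{-1}-1)\hat n-\kappa k\big]y^{\hat n}a^k .
$$

The expectation value of $e^{w(t)}y(t)^{\hat n}a^k$ is therefore constant in time if

$$
\dot y=(2\kappa-2ik\delta c)y-2\kappa,\qquad \dot w=\kappa k-ik^2\delta c .
$$

With $y(T)=1$ and $w(T)=0$, the solution has $y(0)=\varphi(2k\delta)$ and $e^{w(0)}=\eta^{k/2}e^{ik^2\delta X_T}$. Including the rotation and the dephasing factor with $|\mu|=k\chi$ gives Eq. (9).

## Appendix B: Fisher information of the uncompensated field

Here $H_{\rm eff}=-c(t)(\theta\hat n^2+2O\hat n)$. Suppose that $\ell$ photons escape at times $s_j$ and $m$ remain. Apart from terms independent of $m$, the accumulated phase is

$$
T(\theta m^2+2Om)+2\theta m\sum_jX'_j,\qquad X'_j=s_j-\sin s_j .
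$$

Given $\ell$, the unordered escape times are independent, with density $2\kappa e^{-2\kappa s}/(1-\eta)$ on $(0,T)$. The output is thus $\sum_\ell\mathcal V\mathcal R^\ell\varrho_\ell$. Here $\varrho_\ell$ is the unnormalized, $\theta$-independent output of the pure-loss channel with $\ell$ losses. The map $\mathcal V$ is conjugation by $e^{iT(\theta\hat n^2+2O\hat n)}$, and $\mathcal R$ is the average of the rotation $e^{2i\theta X'\hat n}$. These maps and their derivatives commute, since each multiplies Fock matrix elements by numbers.

The density of $X'$ is at least $\kappa\eta/(1-\eta)$ on $(0,T)$. Choose an integer $\ell_0$ with $\theta T\ell_0>\pi$. The total angle of $\ell_0$ rotations, taken modulo $2\pi$, then has a density of at least $\beta/2\pi$ for some $\beta\in(0,1)$. Consequently

$$
\mathcal R^j=(1-q_j)\Pi+q_j\mathcal R_j,\qquad q_j=(1-\beta)^{\lfloor j/\ell_0\rfloor},
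$$

where $\Pi$ is complete dephasing in the Fock basis and $\mathcal R_j$ is a channel.

For $\ell\ge1$, let $\varrho'$ be $\mathcal V\varrho_\ell$ after one rotation with a given $X'$, and let $h=T\hat n^2+(Tg_{ab}/\chi+2\ell X')\hat n$. The map $\Pi$ annihilates commutators with $h$, so

$$
\partial_\theta(\mathcal V\mathcal R^\ell\varrho_\ell)=q_{\ell-1}\mathcal R_{\ell-1}\,\mathbb E\,i[h,\varrho'],\qquad
\mathcal V\mathcal R^\ell\varrho_\ell\ge q_{\ell-1}\mathcal R_{\ell-1}\,\mathbb E\,\varrho' .
$$

Now use the variational form of the QFI,

$$
F(\rho,\dot\rho)=\sup_{L=L^\dagger}\big[2\,\mathrm{Tr}(\dot\rho L)-\mathrm{Tr}(\rho L^2)\big].
$$

It is jointly subadditive and homogeneous, does not increase when $\rho$ increases, and contracts under channels. Also $F(\varrho,i[h,\varrho])\le4\,\mathrm{Tr}(\varrho h^2)$. Setting $q_{-1}=1$ for the term $\ell=0$, we find

$$
F(\theta)\le4\sum_\ell q_{\ell-1}\,\mathbb E\,\mathrm{Tr}(\varrho_\ell h^2).
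$$

For $n=m+\ell$ initial photons, $h$ is at most a constant times $n^2$, and $q_{\ell-1}\le(1-\beta)^{\ell/\ell_0-1}$. Averaging over the binomial distribution of $\ell$ gives Eq. (11) with $\lambda=\eta+(1-\eta)(1-\beta)^{1/\ell_0}$.

## Appendix C: Derivation of the upper bound

We use the purification method of Escher *et al.* [22]: the QFI is at most $4\|\partial_\chi\Psi\|^2$ for any purification $\Psi$ of the output. Purify the input and the thermal state, and let an environment record the escape times.

The controls conserve the photon number. A branch of $\Psi$ is therefore labeled by the number $m$ of survivors and the escape times of the other $\ell=n-m$ photons. Distinct branches are orthogonal. Their weights are those of $n$ independent lifetimes and do not depend on $\chi$.

Within a branch, the remaining systems evolve under a unitary $U$ in which $\hat n$ is replaced by the step function $n(t)$. The Heisenberg equations give

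$$
x(t)=x\cos t+p\sin t-2\int_0^t\sin(t-t')\,[\chi n(t')+g_{ab}P(t')]\,dt',
$$

where $\|P(t')\|\le1$ for any control. Hence

$$
iU^\dagger\partial_\chi U=\int_0^Tn(t)x(t)\,dt=h_0-2\chi Q[n(\cdot)],
$$

$$
Q[n(\cdot)]=\int_0^Tdt\int_0^tdt'\,\sin(t-t')\,n(t)n(t').
$$

Applied to the normalized initial vector of the branch, $h_0$ gives a vector of norm at most $nT(\sqrt{2n_B+1}+2g_{ab}T)$.

Define $d=(m-\eta n)/(1-\eta)$. The function

$$
n(t)-d=[n(t)-m]+\frac{\eta\ell}{1-\eta}
$$

depends only on the escape record. Multiplying each branch by $\exp\{-i\chi^2Q[n(\cdot)-d]\}$ is thus a unitary on the environment alone, and it leaves the output state unchanged. Since $T$ is a multiple of $2\pi$ and $\int_0^Tn(t)c(t)dt=\Theta$,

$$
Q[n(\cdot)-d]=Q[n(\cdot)]-2d\,\Theta+Td^2 .
$$

The generator of the new purification is therefore

$$
-4\chi Jnd+\big[h_0-4\chi d(\Theta-Jn)+2\chi Td^2\big].
$$

For fixed $n$, both $d$ and $\Theta-Jn$ are sums of $n$ independent, bounded, centered variables. Their fourth moments are $\mathcal O(n^2)$, and $\mathbb E\,d^2=n\eta/(1-\eta)$. By the Cauchy-Schwarz inequality, the bracket has root-mean-square norm at most $C'n$. Averaging over $n$ and applying the triangle inequality gives

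$$
\sqrt{F(\chi)}\le8\chi J\sqrt{\frac{\eta\langle\hat n^3\rangle}{1-\eta}}+2C'\sqrt{\langle\hat n^2\rangle}.
$$

Equation (16) follows from $F(\chi)=4\chi^2F(\theta)$ and Eq. (6).

## Appendix D: Error of the homodyne estimator

Put $u=2J\bar n\delta$ and let $k=1,2$. Using $|e^{iy}-1-iy|\le y^2/2$, we have

$$
e^{-iku}\varphi(2k\delta)^n=\mathbb E\,e^{2ik\delta(\Theta-J\bar n)}=1+2ik\delta J(n-\bar n)+r_n,
$$

$$
|r_n|\le2k^2\delta^2\big[J_2n+J^2(n-\bar n)^2\big].
$$

Write $a=\alpha+a'$. At fixed $r$, all moments of $a'$ are independent of $\alpha$, and

$$
\hat n-\bar n=\alpha(a'+a'^\dagger)+a'^\dagger a'-\sinh^2r .
$$

This operator has zero mean, so $\langle(\hat n-\bar n)a^k\rangle=\mathcal O(\bar n^{k/2})$. The Cauchy-Schwarz inequality gives $\langle r_{\hat n}a^k\rangle=\mathcal O(\delta^2\bar n^{1+k/2})$. On the prior interval, $\psi_k=\mathcal O(|\delta|)$. For $\bar n|\delta|\le1$, Eq. (9) therefore becomes

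$$
\langle a^k\rangle_T=\eta^{k/2}e^{iku}\langle a^k\rangle+\mathcal O(|\delta|\bar n^{k/2}).
$$

We insert this into $\langle Y\rangle_T=2\,\mathrm{Im}\langle a\rangle_T$ and $\langle Y^2\rangle_T=1+2\eta\bar n-2\,\mathrm{Re}\langle a^2\rangle_T$. The terms proportional to $\alpha^2$ cancel in the variance, leaving

$$
\langle Y\rangle_T=2\sqrt\eta\,\alpha\sin u+\mathcal O(|\delta|\sqrt{\bar n}),\qquad
\mathrm{Var}_TY=v_r+\mathcal O(\bar n|\delta|).
$$

The mean of $\hat\delta$ is $\sin u/(2J\bar n)+\mathcal O(|\delta|/\bar n)$, so its bias is $\mathcal O(\bar n^2|\delta|^3+|\delta|/\bar n)$. Adding the squared bias to the variance gives Eq. (18).

## References

1. F. Brennecke, S. Ritter, T. Donner, and T. Esslinger, Science **322**, 235 (2008).
2. Q.-S. Tan, J.-B. Yuan, J.-Q. Liao, and L.-M. Kuang, "Supersensitive estimation of the coupling rate in cavity optomechanics with an impurity-doped Bose-Einstein condensate," arXiv:1812.07370.
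3. J. Z. Bernád, C. Sanavio, and A. Xuereb, Phys. Rev. A **97**, 063821 (2018).
4. F. Schneiter, S. Qvarfort, A. Serafini, A. Xuereb, D. Braun, D. Rätzel, and D. E. Bruschi, "Optimal estimation with quantum optomechanical systems in the nonlinear regime," arXiv:1910.04485.
5. C. Sanavio, J. Z. Bernád, and A. Xuereb, "Fisher-information-based estimation of optomechanical coupling strengths," arXiv:2002.03249.
6. W. Lu *et al.*, "Optimal initial states for quantum Fisher information in linearized cavity optomechanics," arXiv:2610.01417.
7. A. N. Jordan, J. Tollaksen, J. E. Troupe, J. Dressel, and Y. Aharonov, "Heisenberg scaling with weak measurement: A quantum state discrimination point of view," arXiv:1409.3488.
8. A. Vinod, D.-W. Luo, and T. Yu, "Open-system probe selection and optimal measurements for dispersive coupling metrology," arXiv:2610.07221.
9. M. J. Woolley, G. J. Milburn, and C. M. Caves, New J. Phys. **10**, 125018 (2008).
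10. J.-D. Zhang *et al.*, "A nearly optimal and robust protocol for nonlinear phase estimation using coherent states," arXiv:1906.08995.
11. M. Zwierz and H. M. Wiseman, "Precision bounds for noisy nonlinear quantum metrology," arXiv:1309.2039.
12. R. S. Bondurant, Phys. Rev. A **34**, 3927 (1986).
13. V. Montenegro, M. G. Genoni, A. Bayat, and M. G. A. Paris, "Mechanical oscillator thermometry in the nonlinear optomechanical regime," arXiv:2006.06699.
14. S. Rosenblum *et al.*, Science **361**, 266 (2018).
15. C.-H. Wang, K. Noh, J. Lebreuilly, S. M. Girvin, and L. Jiang, Phys. Rev. Applied **15**, 044026 (2021).
16. S. Bose, K. Jacobs, and P. L. Knight, Phys. Rev. A **56**, 4175 (1997).
17. S. Qvarfort, M. R. Vanner, P. F. Barker, and D. E. Bruschi, "Master-equation treatment of nonlinear optomechanical systems with optical loss," arXiv:2009.02295.
18. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
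19. R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).
20. O. E. Barndorff-Nielsen and R. D. Gill, J. Phys. A **33**, 4481 (2000).
21. S. Zhou, M. Zhang, J. Preskill, and L. Jiang, Nat. Commun. **9**, 78 (2018).
22. B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. **7**, 406 (2011).
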